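\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\Aa}{\mathcal{A}}
\newcommand{\Dd}{\mathcal{D}}
\newcommand{\Kk}{\mathcal{K}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\W}{\Omega}
\newcommand{\BT}{\mathit{BT}}
\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\true}{\mathit{tt}}
\newcommand{\false}{\mathit{ff}}
\newcommand{\sem}[1]{[\![#1]\!]}
\newcommand{\rR}{\mathrel{R}}
\newcommand{\rC}{\mathrel{C}}
\newcommand{\rU}{\mathrel{U}}

\title{Using a definable fixpoint to model-check recursive schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Salvati and Walukiewicz have shown that finitary models of the
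  $\lambda Y$-calculus recognize all properties of B\"ohm trees given by
  automata that have trivial acceptance conditions and can test for
  divergence. We give a short, self-contained proof of this theorem. The
  model consists of all monotone functions over a finite partial order.
  Its fixpoint operator is defined by a simply typed term from one unary
  operation on the base set, and its correctness takes two applications of
  the basic lemma of logical relations. The same proof gives the theorem
  for the original model of Salvati and Walukiewicz.
\end{abstract}

\section{Introduction}

A recursive scheme, or equivalently a closed $\lambda Y$-term of the base
type, generates a possibly infinite tree, its B\"ohm tree. One way of
deciding whether an automaton accepts this tree is to evaluate the term in
a suitable model that is finite at every type. This paper is about finding
such a model with little effort.

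We consider automata with trivial acceptance conditions, or \emph{TAC
automata}. A B\"ohm tree has a leaf $\W$ wherever the computation
diverges. When an automaton accepts such leaves from all its states, it is
enough to take monotone functions over sets of states, and to interpret
$Y$ as the greatest fixpoint. An \emph{insightful} automaton may accept
$\W$ from some states and reject it from others. Salvati and
Walukiewicz~\cite{SW15} show that extremal fixpoints are then no longer
sufficient. Their main theorem says that, nevertheless, every insightful
TAC automaton has a finitary model recognizing its language.

Their construction uses two models. A model $\Dd$ detects convergence, and
a model $\Kk$ consists of those monotone functions that have a counterpart
in $\Dd$. A fixpoint of $f$ in $\Kk$ is found by projecting $f$ to $\Dd$,
taking the least fixpoint there, lifting it back to $\Kk$, and iterating
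$f$ downwards from that point. Much of the proof goes into constructing
the projection and the lifting at all types.

Our observation is that the starting point can be computed without leaving
the model. Let $\sharp$ be the operation that keeps the value $\bot$ of
divergent terms, and sends every other base value to the greatest one.
Extend it pointwise to functions and put, for $n$ large enough,
\[
  \Fix(f)=f^n\bigl((\sharp\circ f)^n(\bot)\bigr).
\]
The inner iteration goes up, and the outer one goes down. This is so for
\emph{every} monotone $f$. Hence there is no need to restrict the function
spaces, and no need for a second model. The formula also shortens the
correctness proof, as a logical relation can be followed through the two
iterations step by step. The only facts we use without proof are the
confluence of the $\lambda Y$-calculus and the soundness of
$\beta$-conversion for the usual interpretation of terms by functions.

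\medskip\noindent{\bf Related work}
Decidability of the model-checking problem is due to Ong~\cite{Ong06}.
For TAC automata that do not observe divergence, Aehlig~\cite{Aeh07} has
given a finite semantics, and Kobayashi~\cite{Kob09} a type system.
Divergence can also be dealt with by transforming the scheme, as in the
work of Haddad~\cite{Had12}.

The closest work is~\cite{SW15}. From it we take the base order, the
meaning of the constants, the idea of descending from the greatest element
with the right convergence behaviour, and the construction of a run from
the value of a term. That this element takes only two base values is also
observed there, as a consequence of the construction; we make it hold by
definition. The proof in~\cite{SW15} relies on the semilattice structure
of $\Kk$, co-step functions, $\Dd$-completeness of types, a Galois
connection, the adequacy theorem for $\Dd$, and an approximation theorem
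for B\"ohm trees obtained through normalization. We use none of these. The
adequacy property we need is proved in Lemma~\ref{lem:conv} by the
classical computability method~\cite{Plo77,AC98}. The second part of that
lemma is a form of the familiar fact that a bounded unfolding of $Y$
suffices to detect a head normal form (cf.~\cite{Sta04}).

The later constructions known to us treat larger classes of automata, and
need more structure. The model for weak automata~\cite{SW17} has one layer
for each rank, with projections and liftings between layers. Models for
parity automata~\cite{SW15b,GM15} annotate arguments with priorities.
Walukiewicz~\cite{Wal19} evaluates terms in a plain powerset model, but
first translates them into a calculus with priorities.

\medskip\noindent{\bf Organization of the paper}
Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:model}
contains the model and the whole proof of its correctness. In
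Section~\ref{sec:K} we check that the proof applies also to $\Kk$, so that
we obtain the theorem exactly as it is stated in~\cite{SW15}.

\section{Preliminaries}\label{sec:prelim}

We work in the setting of~\cite{SW15}, and everything in this section is
standard.

\subsection{$\lambda Y$-calculus and logical relations}

Types are built from the base type $0$ using $\to$. A \emph{tree
signature} $\Sigma$ consists of a set $\Sigma_0$ of constants of type $0$,
and a set $\Sigma_2$ of constants of type $0\to0\to0$. \emph{Terms} are
simply typed $\lambda$-terms over $\Sigma$, an additional constant $\W:0$,
and constants $Y:(\alpha\to\alpha)\to\alpha$ for all types $\alpha$. We
write $\W^\alpha$ for the term $\lambda\vec x.\W$ of type $\alpha$, and
$F^kX$ for $F(\dots(FX)\dots)$ with $k$ occurrences of $F$. The reduction
rules are
\[
  (\lambda x.M)N\to_\beta M[N/x],\qquad YF\to_\delta F(YF),
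\]
and \emph{conversion} is the congruence they generate.

A closed term $M$ of type $0$ \emph{converges} if it reduces to some
$c\in\Sigma_0$, or to a term $aM_1M_2$ with $a\in\Sigma_2$. Its
\emph{B\"ohm tree} $\BT(M)$ is then, respectively, the leaf $c$, or the
tree with root $a$ and subtrees $\BT(M_1)$, $\BT(M_2)$. Otherwise $M$
\emph{diverges}, and $\BT(M)$ is the leaf $\W$. By
confluence~\cite{Sta04}, this tree is well defined and invariant under
conversion.

The \emph{monotone hierarchy} over a finite partial order $\Ss_0$ has as
$\Ss_{\alpha\to\beta}$ the set of monotone functions from $\Ss_\alpha$ to
$\Ss_\beta$, ordered pointwise. Once every constant $e$ is given a value
$\rho(e)$, every term $M$ has a value $\sem M^\upsilon$ under a valuation
$\upsilon$ of its variables. It is given by the usual clauses
\[
  \sem{MN}^\upsilon=\sem M^\upsilon(\sem N^\upsilon),\qquad
  \sem{\lambda x.M}^\upsilon(p)=\sem M^{\upsilon[p/x]},
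\]
and it is invariant under $\beta$-conversion~\cite{AC98}. If $\rho(Y)$
maps every function to one of its fixpoints, then values are invariant
under $\delta$-conversion too, and we have a \emph{finitary model} of the
$\lambda Y$-calculus.

Let $R$ be a relation between closed terms of type $0$ and elements of
$\Ss_0$ that is invariant under conversion of the term. It extends to a
\emph{logical relation} between closed terms and elements of all types:
\[
  F\rR f\quad\text{iff}\quad FN\rR f(p)\text{ whenever }N\rR p .
\]
Equivalently, $F\rR f$ iff $F\vec N\rR f(\vec p)$ for all componentwise
related sequences $\vec N\rR\vec p$ of arguments leading to type $0$. The
extension is again invariant under conversion.

\begin{lem}[Basic lemma]\label{lem:basic}
  If $e\rR\rho(e)$ for every constant $e$, including $\W$ and $Y$, then
  $M\rR\sem M$ for every closed term $M$.
\end{lem}
\begin{proof}
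  By induction on an arbitrary term $M$ we show that
  $M\sigma\rR\sem M^\upsilon$ whenever $\sigma$ substitutes for each free
  variable $x$ a closed term related to $\upsilon(x)$. The cases of
  variables, constants and applications are immediate. For an abstraction,
  take $N\rR p$. The term $((\lambda x.M)\sigma)N$ converts to
  $M(\sigma[N/x])$, which is related to $\sem M^{\upsilon[p/x]}$ by the
  induction hypothesis.
\end{proof}

\subsection{TAC automata}

An \emph{insightful TAC automaton} is a tuple
$\Aa=\langle Q,\Sigma,q^0,\delta_0,\delta_2\rangle$, where $Q$ is a finite
set of states, $q^0\in Q$, and
\[
  \delta_0:Q\times(\Sigma_0\cup\{\W\})\to\{\false,\true\},\qquad
  \delta_2:Q\times\Sigma_2\to\mathcal P(Q^2).
\]
The automaton \emph{accepts a tree $t$ from a state $q$} if there is a
labelling $r$ of the nodes of $t$ by states, with $q$ at the root, such
that $(r(v1),r(v2))\in\delta_2(r(v),t(v))$ at every internal node $v$, and
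$\delta_0(r(v),t(v))=\true$ at every leaf $v$. We call $r$ an
\emph{accepting run}. The trees accepted from $q^0$ form the language
$L(\Aa)$. For $c\in\Sigma_0\cup\{\W\}$ we put
$Q_c=\{q\mid\delta_0(q,c)=\true\}$.

\section{A monotone model for insightful TAC automata}\label{sec:model}

Fix an automaton $\Aa$ as above. We first define a model $\Ss$, and then
show that the value of a term in $\Ss$ tells whether the term converges,
and from which states its B\"ohm tree is accepted.

\subsection{Model construction}

We take the monotone hierarchy over the set
\[
  \Ss_0=\{(1,P)\mid P\subseteq Q\}\cup\{(0,Q_\W)\},
\]
ordered componentwise. Its greatest element is $\top=(1,Q)$. We write
$\bot$ for $(0,Q_\W)$. Being the only element with first component $0$, it
is minimal, though in general it is not the least element. We write
$\bot_\alpha$ for the element of $\Ss_\alpha$ that returns $\bot$ on all
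arguments. The constants other than $Y$ have the values $\rho(\W)=\bot$,
$\rho(c)=(1,Q_c)$ for $c\in\Sigma_0$, and for $a\in\Sigma_2$ the monotone
function
\[
  \rho(a)(b_1,P_1)(b_2,P_2)=
  \bigl(1,\{q\mid\delta_2(q,a)\cap(P_1\times P_2)\neq\emptyset\}\bigr).
\]

In order to interpret $Y$ we define an operation $\sharp$ on every
$\Ss_\alpha$:
\[
  \sharp\bot=\bot,\qquad
  \sharp p=\top\ \text{ for }p\in\Ss_0\setminus\{\bot\},\qquad
  (\sharp g)(\vec p)=\sharp(g(\vec p)).
\]
It is monotone on $\Ss_0$ because $\bot$ is minimal. So it is well defined
and monotone at all types. For every $g\in\Ss_\alpha$ we have, pointwise,
\begin{equation}\label{eq:sharp}
  \bot_\alpha\leq\sharp g\qquad\text{and}\qquad g\leq\sharp g .
\end{equation}

\begin{defi}\label{df:fix}
  For every type $\alpha$ choose an integer $n=n_\alpha\geq|\Ss_\alpha|$.
  For $f\in\Ss_{\alpha\to\alpha}$ let
  \[
    s_f=(\sharp\circ f)^n(\bot_\alpha),\qquad \Fix_\alpha(f)=f^n(s_f).
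  \]
  The value of $Y:(\alpha\to\alpha)\to\alpha$ is $\Fix_\alpha$.
\end{defi}

\begin{lem}\label{lem:fix}
  For every $f\in\Ss_{\alpha\to\alpha}$ we have
  $s_f\geq f(s_f)\geq f^2(s_f)\geq\cdots$, and $\Fix_\alpha(f)$ is a
  fixpoint of $f$. The function $\Fix_\alpha$ is monotone.
\end{lem}
\begin{proof}
  By~\eqref{eq:sharp}, $\bot_\alpha\leq\sharp(f(\bot_\alpha))$. So the
  iterates of $\sharp\circ f$ on $\bot_\alpha$ increase, and are
  stationary after $n$ steps. Using~\eqref{eq:sharp} again we get
  $s_f=\sharp(f(s_f))\geq f(s_f)$. So the iterates of $f$ on $s_f$
  decrease, and they too are stationary after $n$ steps. Finally,
  $\Fix_\alpha$ is monotone because application and $\sharp$ are.
\end{proof}

Thus $\Ss$ is a finitary model of the $\lambda Y$-calculus. It does not
depend on the choice of the numbers $n_\alpha$, and the value of a term
can be computed from the term and $\Aa$.

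As an illustration, take the one-state automaton accepting the trees
without $\W$. Then $\Ss_0$ is the chain $\bot<(1,\emptyset)<\top$. For
$f=\sem{\lambda x.x}$ we get $s_f=\Fix_0(f)=\bot$, which is not the
greatest fixpoint. For $f=\sem{\lambda x.axx}$ we get
$s_f=\Fix_0(f)=\top$, which is not the least one. For
$f=\sem{\lambda x.ax\W}$ the first iteration climbs to $\top$, and the
second comes down to $(1,\emptyset)$.

\subsection{Correctness and completeness}\label{sec:correct}

The intended value of a closed term $M$ of type $0$ is $\val(M)=(b,P)$,
where $b=1$ iff $M$ converges, and $P$ is the set of states from which
$\Aa$ accepts $\BT(M)$. This is an element of $\Ss_0$, and it equals
$\bot$ iff $M$ diverges. It is invariant under conversion, and the
definition of a run gives
\begin{equation}\label{eq:val}
  \val(\W)=\rho(\W),\quad \val(c)=\rho(c),\quad
  \val(aM_1M_2)=\rho(a)(\val(M_1))(\val(M_2)).
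\end{equation}
We are going to show that $\sem M=\val(M)$. The first lemma takes care of
the first component.

\begin{lem}\label{lem:conv}\leavevmode
  \begin{enumerate}
  \item A closed term $M$ of type $0$ converges iff $\sem M\neq\bot$.
  \item If a closed term $YF\vec N$ of type $0$ converges, then so does
    $(F^{2n}\W^\alpha)\vec N$, where $F$ has type $\alpha\to\alpha$ and
    $n=n_\alpha$.
  \end{enumerate}
\end{lem}
\begin{proof}
  If $M$ converges then it has the same value as some $c$ or $aM_1M_2$, so
  $\sem M\neq\bot$. For the rest, consider the logical relation given at
  type $0$ by
  \[
    M\rC p\quad\text{iff}\quad p=\bot\text{ or $M$ converges}.
  \]
  Clearly $\W$ and the constants of $\Sigma$ are related to their values.
  Every closed term $X$ of type $\alpha$ is related to $\bot_\alpha$.
  Moreover, $X\rC g$ implies $X\rC\sharp g$, since $\sharp\bot=\bot$.
  Following the $2n$ steps of Definition~\ref{df:fix} we obtain
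  \begin{equation}\label{eq:unfold}
    F^{2n}X\rC\Fix_\alpha(f)\qquad
    \text{whenever $F\rC f$ and $X$ is closed of type $\alpha$.}
  \end{equation}
  For $X=YF$ the term on the left is convertible to $YF$. So
  $Y\rC\Fix_\alpha$, and by Lemma~\ref{lem:basic} every closed term is
  related to its value. This proves the first item.

  For the second item, take $X=\W^\alpha$ and $f=\sem F$
  in~\eqref{eq:unfold}. As the terms $\vec N$ are related to their values,
  we get $(F^{2n}\W^\alpha)\vec N\rC\sem{YF\vec N}$. The value on the
  right is not $\bot$ by the first item, so the term on the left
  converges.
\end{proof}

The next lemma says that the model loses no accepting state. Its proof
uses the fact that $s_f$ returns only $\bot$ and $\top$, so that comparing
a term with $s_f$ is a question of convergence alone.

\begin{lem}\label{lem:upper}
  For every closed term $M$ of type $0$: $\val(M)\leq\sem M$.
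\end{lem}
\begin{proof}
  We apply Lemma~\ref{lem:basic} to the logical relation given at type $0$
  by
  \[
    M\rU p\quad\text{iff}\quad\val(M)\leq p .
  \]
  By~\eqref{eq:val} and the monotonicity of $\rho(a)$, the constants other
  than $Y$ are related to their values. For $Y$, take $F\rU f$ of type
  $\alpha\to\alpha$, and let $n=n_\alpha$. It suffices to show
  $YF\rU s_f$. Indeed, this gives $F^n(YF)\rU f^n(s_f)$, and so
  $YF\rU\Fix_\alpha(f)$ by conversion.

  Let $\vec N\rU\vec p$. We need $\val(YF\vec N)\leq s_f(\vec p)$. Since
  $s_f$ is in the image of $\sharp$, the right-hand side is $\top$ or
  $\bot$, and we may suppose that it is $\bot$. We have
  $\W^\alpha\rU s_f$, because $\W^\alpha$ applied to any arguments
  diverges and $\bot_\alpha\leq s_f$. Hence
  $F^{2n}\W^\alpha\rU f^{2n}(s_f)$, and Lemma~\ref{lem:fix} gives
  \[
    \val\bigl((F^{2n}\W^\alpha)\vec N\bigr)\leq f^{2n}(s_f)(\vec p)
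    \leq s_f(\vec p)=\bot .
  \]
  So $(F^{2n}\W^\alpha)\vec N$ diverges. By Lemma~\ref{lem:conv}(2),
  $YF\vec N$ diverges too, that is, $\val(YF\vec N)=\bot$.
\end{proof}

\begin{thm}\label{thm:main}
  Let $\Aa$ be an insightful TAC automaton, and let $\Ss$ be the finitary
  model defined above. Every closed term $M$ of type $0$ satisfies
  $\sem M=\val(M)$. In particular,
  \[
    \BT(M)\in L(\Aa)\quad\text{iff}\quad
    \text{$q^0$ belongs to the second component of $\sem M$.}
  \]
\end{thm}
\begin{proof}
  By Lemmas~\ref{lem:conv}(1) and~\ref{lem:upper}, it remains to show that
  $\Aa$ accepts $\BT(M)$ from every state $q$ in the second component of
  $\sem M$. Going down from the root, we assign to each node $v$ a closed
  term $M_v$ whose B\"ohm tree is the subtree at $v$, and a state $r(v)$
  from the second component of $\sem{M_v}$. At the root these are $M$ and
  $q$. There are three cases.
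  \begin{itemize}
  \item If $M_v$ diverges, then $v$ is labelled $\W$, and $\sem{M_v}=\bot$
    by Lemma~\ref{lem:conv}(1). So $r(v)\in Q_\W$.
  \item If $M_v$ reduces to $c\in\Sigma_0$, then $\sem{M_v}=\rho(c)$. So
    $r(v)\in Q_c$.
  \item If $M_v$ reduces to $aN_1N_2$, then
    $\sem{M_v}=\rho(a)(\sem{N_1})(\sem{N_2})$. So there is
    $(q_1,q_2)\in\delta_2(r(v),a)$ with $q_i$ in the second component of
    $\sem{N_i}$. We put $M_{vi}=N_i$ and $r(vi)=q_i$ for $i=1,2$.
  \end{itemize}
  The labelling $r$ is an accepting run.
\end{proof}

\section{The model of Salvati and Walukiewicz}\label{sec:K}

Theorem~\ref{thm:main} provides a model for every insightful automaton.
The theorem of~\cite{SW15} is stated for a particular model $\Kk$, whose
function spaces are restricted. We show here that our proof covers this
model too.

Let us recall its definition. Let $\Dd$ be the monotone hierarchy over
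$\{0<1\}$. Put $\Kk_0=\Ss_0$, and let $\Ll_0$ relate $(b,P)$ to $b$. The
relation $\Ll_{\alpha\to\beta}$ relates a monotone function
$f:\Kk_\alpha\to\Kk_\beta$ to $d\in\Dd_{\alpha\to\beta}$ when
$(f(p),d(e))\in\Ll_\beta$ for all $(p,e)\in\Ll_\alpha$. The set
$\Kk_{\alpha\to\beta}$ consists of the functions $f$ that are related to
some $d$, ordered pointwise. The constants of $\Sigma$ and $\W$ have the
same values as in $\Ss$, while $Y$ is interpreted by
\begin{equation}\label{eq:SWfix}
  f\ \mapsto\ \bigwedge_{k\in\mathbb N}f^k\bigl((\mu d)^\uparrow\bigr).
\end{equation}
Here $d$ is related to $f$, $\mu d$ is the least fixpoint of $d$, and
$e^\uparrow$ is the greatest element related to $e$. We do not assume that
this is well defined, as it will follow from the proof.

\begin{thm}\label{thm:K}
  $\Kk$ is a finitary model of the $\lambda Y$-calculus, and
  Theorem~\ref{thm:main} holds with $\Kk$ in place of $\Ss$.
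\end{thm}
\begin{proof}
  Consider terms without $Y$, but with an additional constant
  $\sharp:0\to0$. In $\Dd$ we interpret $\sharp$ as the identity, $\W$ as
  $0$, and the constants of $\Sigma$ as greatest elements. The two values
  of each constant are then related by $\Ll$. By induction on such a term
  $T$, its value in $\Kk$ exists, is monotone in the valuation, and is
  related to its value in $\Dd$ under any related valuation. Only the case
  of $\lambda x.T$ needs a comment. The function
  $p\mapsto\sem T^{\upsilon[p/x]}$ is total because every $p$ is related
  to some $e$. By the induction hypothesis it is monotone and related to
  the value of $\lambda x.T$ in $\Dd$. So it belongs to $\Kk$.

  It follows that $\Kk$ contains every $\bot_\alpha$ and is closed under
  $\sharp$. Take $n=n_\alpha\geq\max(|\Kk_\alpha|,|\Dd_\alpha|)$, and
  consider the following term with a free variable $z:\alpha\to\alpha$:
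  \[
    Z=\bigl(\lambda y\,\vec x.\ \sharp(z\,y\,\vec x)\bigr)^n\,\W^\alpha .
  \]
  When $z$ has value $f$, the value of $Z$ is $s_f$. So the operator
  $\Fix_\alpha$ of Definition~\ref{df:fix}, computed in $\Kk$, is the
  value of $\lambda z.z^nZ$, and belongs to $\Kk$. With $Y$ interpreted by
  this operator, all terms have values in $\Kk$. Section~\ref{sec:model}
  uses no other closure properties of the function spaces, so its proofs
  apply to $\Kk$ word for word.

  It remains to see that $\Fix_\alpha$ is the operator~\eqref{eq:SWfix}.
  Let $f$ be related to $d$. When $z$ has value $d$, the value of $Z$ in
  $\Dd$ is the $n$-th iterate of $d$ on the least element, namely $\mu d$.
  So $s_f$ is related to $\mu d$. Let $g$ be any element related to
  $\mu d$. Given arguments $\vec p$, choose $\vec e$ related to them. Both
  $g(\vec p)$ and $s_f(\vec p)$ have first component $(\mu d)(\vec e)$,
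  and $s_f(\vec p)\in\{\bot,\top\}$. Hence $g(\vec p)\leq s_f(\vec p)$.
  This shows that $(\mu d)^\uparrow$ exists and equals $s_f$. By
  Lemma~\ref{lem:fix}, the meet in~\eqref{eq:SWfix} is $\Fix_\alpha(f)$.
\end{proof}

In~\cite{SW15} there are also constants $\omega^\alpha$, denoting greatest
elements, that serve to truncate trees. To have them it is enough to put
in $\Sigma_0$ a constant $\omega$ with $Q_\omega=Q$, and to read
$\omega^\alpha$ as $\lambda\vec x.\omega$. Let $\BT(M){\downarrow_k}$ be
the finite term obtained from $\BT(M)$ by replacing the subtrees at depth
$k$ with $\omega$. The approximation theorem on which the proof
in~\cite{SW15} rests now comes as a consequence.

\begin{cor}
  In both $\Ss$ and $\Kk$, every closed term $M$ of type $0$ satisfies
  $\sem M=\bigwedge_k\sem{\BT(M){\downarrow_k}}$.
\end{cor}
\begin{proof}
  By the two theorems we may replace $\sem{\cdot}$ with $\val$. If $M$
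  diverges then both sides are $\bot$. Otherwise all the first components
  are $1$. An accepting run on $\BT(M)$ restricts to an accepting run on
  each truncation. Conversely, if all truncations are accepted from $q$,
  then their accepting runs from $q$, ordered by restriction, form an
  infinite finitely branching tree. By K\"onig's lemma it has an infinite
  branch, and the union of this branch is an accepting run on $\BT(M)$.
\end{proof}

\section{Conclusions}

The monotone functions that suffice for automata ignoring divergence
suffice also for automata testing it. Only the base order and the starting
point of the descending iteration have to change, and this point is itself
obtained by an iteration in the same model. Since $\Ss$ is finitary and
effective, the reflection construction of~\cite[Section~5]{SW15} applies
to it without change.

The fixpoint operator we have used is not extremal, yet it is
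$\lambda$-definable from $\bot$ and a single first-order operation. It
would be interesting to know which classes of automata can be captured by
fixpoint operators definable from first-order operations.

\end{document}
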